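\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\hol}{\mathcal O}
\newcommand{\Rp}{\mathcal R_{4,3}}
\newcommand{\Rs}{\mathcal R_{4,\langle 3\rangle}}
\newcommand{\tp}{\mathsf T}

\title[A short proof of the rationality of $\mathcal R_{4,\langle 3\rangle}$]
{A short proof of the rationality of the moduli space of genus four curves with a subgroup of order three in the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

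\begin{document}
\maketitle

\section*{Introduction}
\noindent
Let $\mathcal R_{g,n}$ denote the moduli space of pairs $(C,\eta)$, where $C$ is a smooth connected complex projective curve of genus $g$ and $\eta\in\Pic^0(C)$ has order $n$. Remembering only the subgroup generated by $\eta$ gives a second moduli space, $\mathcal R_{g,\langle n\rangle}$. For $n=3$ it is the quotient of the first by the involution
$$
\iota:(C,\eta)\mapsto (C,\eta^{-1}).
$$

Several of these spaces are known to be rational in low genus. For $n=2$ and $g=2,3,4$ we refer to \cite{Cat} and \cite{Dol}. Bauer and Catanese \cite{BC} treated $\mathcal R_{3,3}$ and $\mathcal R_{3,\langle 3\rangle}$. In the opposite direction, $\mathcal R_{g,3}$ is of general type for $g\geq 12$ by \cite{CEFS}.

The rationality of $\Rs$ is a theorem of Bauer and Verra \cite{BV}. They first show, using hyperelliptic curves and the theta divisor, that a general pair $(C,\eta)$ has a plane sextic model with six nodes in general position. They then study the torsion condition on the resulting cubic surface by means of a cup product and of rank two vector bundles. This makes $\Rp$ birational to $\mathcal P\times\PP^5$, where $\mathcal P$ is the moduli space of six unordered points in $\PP^2$. They conclude with the rationality of the moduli space of double sixes, which they prove following Dolgachev, from Coble's description of the invariants of six points.

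In this note we write down the equation of the sextic, and deduce the theorem from it essentially by linear algebra. We obtain it in the following form.

\begin{theorem}\label{main}
There is a birational map $\Rp\dashrightarrow\CC^3\times\CC^6$ which transforms $\iota$ into $(a,b)\mapsto(a,-b)$. In particular, $\Rs$ and $\Rp$ are rational.
\end{theorem}

\noindent
The rationality of $\Rp$ is quoted in \cite{CEFS} with a reference to \cite{BV}. The statement in \cite{BV} is the birationality with $\mathcal P\times\PP^5$, and the rationality of $\mathcal P$ is recorded as unknown in \cite[\S4.4]{TZ}.

\medskip
The proof has three steps.

In the first, we take six general vectors $x_i\in\CC^3$ and define quadratic forms $q_i$ by $xx^\tp=\sum q_i(x)\,x_ix_i^\tp$. For general weights $t_1,\dots,t_6$, the sextic
$$
\det\Big(\sum_{i=1}^6 t_i\,q_i(x)\,x_ix_i^\tp\Big)=0
$$
has geometric genus four. Adding a common constant to the weights produces a pencil, which exhibits a point of order three in the Jacobian.

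In the second, we show that $\iota$ replaces the six points by their associated set and each $t_i$ by $1/t_i$. This symmetry implies that $(C,\eta)$ determines the weights up to a common factor. Since the construction has nine parameters, it gives a birational model of $\Rp$. We therefore never have to study the plane model of an abstract general pair.

In the third, we encode points and weights in a pair $(A,B)$ of $3\times3$ matrices, on which $\iota$ acts by $(A,B)\mapsto(B^\tp,A^\tp)$. Diagonalizing $A+B$ gives the nine coordinates of the theorem.

\medskip
Several ideas are borrowed. From \cite{BV} come the plane model and its cubic surface, the link between $\iota$ and the double six, and the description of the torsion condition by a pencil. The relations between association, Cremona transformations and Veronese surfaces go back to Coble \cite{Cob}; see also \cite{EP}. Section 3 uses the companion matrix of a quadratic matrix polynomial \cite{GLR}, and the diagonalization method of Procesi \cite{Pro}, by which Formanek \cite{For} proved that pairs of $3\times 3$ matrices modulo conjugation form a rational variety.

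No result of these works is assumed. In particular we use neither the rationality of the moduli space of double sixes, nor the assertion of \cite[Remark 4.1]{BV} that $\iota$ acts trivially on the factor $\PP^5$. On our weights it acts by the standard Cremona transformation.

\medskip
Besides the elementary theory of cubic surfaces \cite[V.4]{Har}, we use the following standard facts.
\begin{itemize}
\item $\Rp$ is irreducible of dimension $9$. Indeed it is finite over $\mathcal M_4$, and the monodromy group $\mathrm{Sp}_8(\mathbb Z)$ is transitive on $(\mathbb Z/3)^8\setminus\{0\}$.
\item (Kleiman \cite[III.10.8]{Har}) Given two smooth locally closed subvarieties of a complex algebraic torus, a general translate of the first is transversal to the second.
\item (Rosenlicht \cite{Ros}) If an algebraic group $G$ acts on an irreducible variety $Z$, the invariant rational functions separate the orbits in a dense open set. We write $Z/G$ for any variety with function field $\CC(Z)^G$.
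\item A dominant, generically injective rational map of irreducible complex varieties is birational.
\end{itemize}

\section{Determinantal sextics with a point of order three}
\noindent
Let $X$ be a $3\times6$ matrix whose columns $x_1,\dots,x_6$ represent six points of $\PP^2$, no three on a line and not all on a conic. Let $\sigma:S\to\PP^2$ be their blow up. We fix the following notation:
\begin{itemize}
\item $L$ is the pull back of the class of a line;
\item $E_i$ is the exceptional curve over $x_i$, and $E=\sum E_i$;
\item $F_i$ is the strict transform of the conic through the five points other than $x_i$, and $F=\sum F_i$;
\item $H=-K_S=3L-E$.
\end{itemize}
Then $H$ embeds $S$ as a cubic surface, on which the $E_i$ and $F_i$ are lines. The $F_i$ are pairwise disjoint, and $E_i\cdot F_j=1-\delta_{ij}$.

Vectors of $\CC^6$ will be multiplied and inverted coordinatewise. We denote by $T=(\CC^*)^6/\CC^*$ the open torus of $\PP^5$, and use the same letter for a vector and its class in $T$.

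Since the six points are not on a conic, the map
$$
u\mapsto M(u):=\sum u_i\,x_ix_i^\tp=X\diag(u)X^\tp
$$
is an isomorphism from $\CC^6$ to the space of symmetric $3\times3$ matrices. Hence the identity
$$
M(q(x))=xx^\tp\qquad(x\in\CC^3)
$$
defines a basis $q=(q_1,\dots,q_6)$ of the quadratic forms on $\CC^3$. We have $q_i(x_j)=\delta_{ij}$, so the divisor of $q_i$ on $S$ is
\begin{equation}\label{Q}
Q_i=F_i+E-E_i\in|2L|.
\end{equation}

\begin{definition}
For $t\in\CC^6$ we put $\Phi_t(x):=\det M(t\,q(x))$.
\end{definition}

\noindent
The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\Phi_t=\sum_{i<j<k}\det(x_i,x_j,x_k)^2\;t_it_jt_k\;q_iq_jq_k .
\end{equation}
Each product $q_iq_jq_k$ vanishes at least twice at all six points. We may therefore regard $\Phi_t$ as a section of $\hol_S(6L-2E)=\hol_S(2H)$. Its zero scheme on $S$ will be denoted by $C_t$.

\begin{lemma}\label{smooth}
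For general $t$, the curve $C_t$ is smooth and connected of genus four, and it meets each $E_i$ in two distinct points.
\end{lemma}

\begin{proof}
For $t=(1,1,1,0,0,0)$, formulae \eqref{Q} and \eqref{CB} give
$$
C_t=F_1+F_2+F_3+E_4+E_5+E_6,
$$
a curve which is also used in \cite[Proposition 2.6]{BV}. It meets each of $E_1$ and $F_4$ in two distinct points. By openness, and by permuting the indices, a general $C_t$ meets each of the twelve lines $E_i,F_i$ in two distinct points. Its intersection number with a line is $2$, so it is smooth along $E\cup F$.

Now put $D_r=\{u\in T\mid \rk M(u)=r\}$. The Veronese embedding $q$ identifies $S\setminus(E\cup F)$ with $D_1$, and on $D_1$ the curve $C_t$ has equation $\det M(tu)=0$. The hypersurface $\det M=0$ of $T$ is $D_1\cup D_2$, and the differential of $\det M$ vanishes nowhere on $D_2$. By Kleiman's theorem a general translate $tD_1$ is transversal to $D_2$, and it misses $D_1$ because $2+2<5$. Hence $C_t$ is smooth outside $E\cup F$ as well.

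Finally $C_t$ is connected because it is ample. By adjunction its canonical bundle is $\hol_{C_t}(H)$, which has degree $6$.
\end{proof}

We call $t\in T$ \emph{admissible} if its coordinates are distinct and $C_t$ is as in the lemma. In this case $\sigma(C_t)$ is a sextic whose singular points are exactly the $x_i$, and we put
$$
\eta_t:=\hol_{C_t}(H-L)=\omega_{C_t}(-L).
$$

\begin{proposition}\label{torsion}
Let $t$ be admissible. Then:
\begin{itemize}
\item[(1)] $\eta_t$ has order three;
\item[(2)] if $t'$ is admissible and $C_{t'}=C_t$, there are $a,b\in\CC$ such that $1/t'_i=a/t_i+b$ for all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)$. Since $xx^\tp$ has rank one,
$$
\Phi_{t+s\mathbf 1}=\det\big(M(t\,q(x))+s\,xx^\tp\big)=\Phi_t+s\Psi_t\qquad(s\in\CC),
$$
where $\Psi_t=\Phi_{t+\mathbf 1}-\Phi_t\in H^0(\hol_S(2H))$. Take $s=-t_i$. Then all terms containing $q_i$ disappear from \eqref{CB}, and the remaining ones have a triple point at $x_i$. Thus, as sections of $\hol_S(2H)$,
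\begin{equation}\label{key}
\Psi_t|_{E_i}=\frac1{t_i}\,\Phi_t|_{E_i}\neq0 .
\end{equation}
As the $t_i$ are distinct, $\Psi_t$ is not a multiple of $\Phi_t$. It therefore cuts on $C_t$ a divisor of degree $(2H)^2=12$. By \eqref{key} this divisor contains the twelve points of $C_t\cap E$. Hence
\begin{equation}\label{div}
\operatorname{div}(\Psi_t|_{C_t})=E|_{C_t}.
\end{equation}

(1) We have $3(H-L)=2H-E$, so $\eta_t^3$ is trivial by \eqref{div}. To see that $\eta_t$ is not trivial we use, as in \cite[Proposition 2.1]{BV}, the sequence
$$
0\to\hol_S(K_S-L)\to\hol_S(2L-E)\to\eta_t\to0 .
$$
Here $h^0(2L-E)=0$ and $h^1(K_S-L)=h^1(L)=0$, whence $h^0(\eta_t)=0$.

(2) The section $\Phi_{t'}$ is proportional to $\Phi_t$. By \eqref{div}, $\Psi_{t'}$ and $\Psi_t$ are proportional on $C_t$, so $\Psi_{t'}$ is a linear combination of $\Psi_t$ and $\Phi_t$. Therefore $\Psi_{t'}/\Phi_{t'}=a\,\Psi_t/\Phi_t+b$ for some constants $a,b$. Restrict to $E_i$ and apply \eqref{key}.
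\end{proof}

\section{Association and a birational model of $\Rp$}
\noindent
The isomorphism class of $(C_t,\eta_t)$ is unchanged if $X$ is replaced by $gX$ with $g\in\GL_3$. So it depends only on $t\in T$ and on the row space $\Lambda\subset\CC^6$ of $X$. It is also unchanged if we rescale the $x_i$, since this does not affect $q_i\,x_ix_i^\tp$, or if we permute the pairs $(x_i,t_i)$.

Let $\Gamma\subset\GL_6$ be the group of monomial matrices. Viewing $t$ as a diagonal matrix, we let $\Gamma$ act on $\Gr(3,6)\times T$ by $\gamma(\Lambda,t)=(\gamma\Lambda,\gamma t\gamma^{-1})$.

\begin{definition}
We put $\mathcal N:=(\Gr(3,6)\times T)/\Gamma$, and define
$$
\alpha:\mathcal N\dashrightarrow\Rp,\qquad(\Lambda,t)\mapsto(C_t,\eta_t).
$$
\end{definition}

\noindent
Admissibility is an open condition on $(\Lambda,t)$, so $\alpha$ is a rational map. Scalar matrices act trivially, so $\dim\mathcal N\geq9+5-5=9$.

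Let $\Lambda^\perp=\Ker X$ be the orthogonal of $\Lambda$ for the standard bilinear form. The six points it defines are classically called \emph{associated} to the $x_i$. Since $(\gamma\Lambda)^\perp=(\gamma^\tp)^{-1}\Lambda^\perp$, the rule
$$
j(\Lambda,t):=(\Lambda^\perp,t^{-1})
$$
defines a birational involution of $\mathcal N$. A hat will mark the objects of Section 1 constructed from $\Lambda^\perp$. Let $U$ be the set of pairs $(\Lambda,t)$ such that both sets of six points satisfy the hypotheses of Section 1, $t$ is admissible for $\Lambda$, and $t^{-1}$ is admissible for $\Lambda^\perp$. It is open, dense, and stable under $\Gamma$ and $j$.

\begin{proposition}\label{dual}
Let $(\Lambda,t)\in U$. The inversion $u\mapsto u^{-1}$ of $T$ maps $C_t\cap D_1$ onto $\hat C_{t^{-1}}\cap\hat D_1$. The induced isomorphism $C_t\cong\hat C_{t^{-1}}$ identifies $\hat\eta_{t^{-1}}$ with $\eta_t^{-1}$. In particular, $\alpha\circ j=\iota\circ\alpha$.
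\end{proposition}

\begin{proof}
For $u\in T$, the map $y\mapsto X^\tp y$ identifies $\Ker M(u)$ with $\Lambda\cap u^{-1}\Lambda^\perp$. In the same way $\Ker\hat M(u^{-1})\cong\Lambda^\perp\cap u\Lambda$. Multiplication by $u$ maps the first intersection onto the second, so
$$
\rk M(u)=\rk\hat M(u^{-1}).
$$
This proves the first assertion, because
$$
C_t\cap D_1=\{u\in T\mid\rk M(u)=1,\ \rk M(tu)\leq2\}.
$$

Identify the two smooth curves and call them $C$. The morphism $\hat q:C\to\PP^5$ pulls back $\hol(1)$ to $\hol_C(2\hat L)$. It is also the restriction to $C$ of the map $(1/q_1:\dots:1/q_6)$, which is given on $S$ by sections with divisors
$$
E+F-Q_i=E_i+F-F_i\qquad(i=1,\dots,6).
$$
These divisors have no common point: a point of $F_i$ is not on the $i$-th one, and a point outside $F$ lies on at most one of them. Summing \eqref{Q} over $i$ gives $F+5E\sim12L$, that is $E+F\sim4H$. Hence $\hol_C(2\hat L)\cong\hol_C(4H-2L)$, and
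$$
\hat\eta_{t^{-1}}^{\,2}=\omega_C^2(-2\hat L)\cong\hol_C(2L-2H)=\eta_t^{-2}.
$$
Both line bundles have order three, so $\hat\eta_{t^{-1}}\cong\eta_t^{-1}$.
\end{proof}

\begin{theorem}\label{model}
The map $\alpha:\mathcal N\dashrightarrow\Rp$ is birational.
\end{theorem}

\begin{proof}
Since $\Rp$ is irreducible of dimension $9\leq\dim\mathcal N$, it is enough to show that two points $(\Lambda,t),(\Lambda',t')\in U$ with the same image lie in the same $\Gamma$-orbit.

As $\eta_t$ is not trivial, $\hol_{C_t}(L)=\omega_{C_t}\otimes\eta_t^{-1}$ has exactly three independent sections. So the pair $(C_t,\eta_t)$ determines the sextic $\sigma(C_t)$, together with its six singular points, up to a projectivity. After acting by $\Gamma$ and changing coordinates in $\PP^2$, we may thus assume that $X'=X$ and $C_{t'}=C_t$.

By Proposition \ref{dual} we then also have $\hat C_{(t')^{-1}}=\hat C_{t^{-1}}$. Applying Proposition \ref{torsion}(2) to both equalities, we find constants $a,b,c,d$ with
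$$
1/t_i'=a/t_i+b,\qquad t_i'=ct_i+d\qquad(i=1,\dots,6).
$$
The polynomial $(a+bs)(cs+d)-s$ in $s$ has the six distinct roots $t_i$. It is therefore zero, and in particular $ad=0$. The $t_i'$ are distinct, so $a\neq0$. Hence $d=0$, and $t'=t$ in $T$.
\end{proof}

\section{Pairs of matrices and the rationality of $\Rs$}
\noindent
Consider triples $(V,\tau,\Lambda)$, where $V$ is a vector space of dimension six, $\tau\in\GL(V)$, and $\Lambda\subset V$ is a subspace of dimension three. A general $\tau$ has an eigenbasis, which is unique up to $\Gamma$. A general point of $\mathcal N$ is therefore the same as the isomorphism class of a general triple, with $\tau$ taken up to a scalar. In these terms $j$ is the passage to the dual triple $(V^*,(\tau^\tp)^{-1},\Lambda^\perp)$.

\begin{definition}
$\mathcal W$ is the quotient of the space of pairs $(A,B)$ of $3\times3$ matrices by simultaneous conjugation and by the scalings $(A,B)\mapsto(\lambda^{-1}A,\lambda B)$, $\lambda\in\CC^*$.
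\end{definition}

\begin{proposition}\label{matrices}
There is a birational map $\mathcal N\dashrightarrow\mathcal W$ which transforms $j$ into $(A,B)\mapsto(B^\tp,A^\tp)$.
\end{proposition}

\begin{proof}
For a general triple the subspaces $\tau^{-1}\Lambda$, $\Lambda$, $\tau\Lambda$ are pairwise complementary. So there are unique $A,B\in\GL(\Lambda)$ such that
\begin{equation}\label{AB}
v=\tau Av+\tau^{-1}Bv\qquad(v\in\Lambda).
\end{equation}
Identify $\Lambda\oplus\Lambda$ with $V$ by $(v,v')\mapsto v+\tau v'$. Then \eqref{AB} says that
$$
\tau=\begin{pmatrix}0&-BA^{-1}\\ I&A^{-1}\end{pmatrix}.
$$
This formula shows that $(A,B)$ determines the triple, and that every pair of invertible matrices occurs. Replacing $\tau$ by $\lambda\tau$ replaces $(A,B)$ by $(\lambda^{-1}A,\lambda B)$. We have thus obtained a birational map $\mathcal N\dashrightarrow\mathcal W$.

For $k=\pm1,\pm2$ let $G_k:\Lambda\to V/\Lambda$ be the isomorphism induced by $\tau^k$. Apply $\tau$, $\tau^{-1}$ and the identity to \eqref{AB}, and reduce modulo $\Lambda$. This gives
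$$
A=G_2^{-1}G_1,\qquad B=G_{-2}^{-1}G_{-1},\qquad G_1A=-G_{-1}B=:G .
$$
For the dual triple we have $\Lambda^\perp=(V/\Lambda)^*$, $V^*/\Lambda^\perp=\Lambda^*$ and $\hat G_k=G_{-k}^\tp$. Its pair $(\hat A,\hat B)$ therefore satisfies
\begin{align*}
\hat A^\tp&=G_{-1}G_{-2}^{-1}=G_{-1}BG_{-1}^{-1}=GBG^{-1},\\
\hat B^\tp&=G_1G_2^{-1}=G_1AG_1^{-1}=GAG^{-1}.
\end{align*}
So $(\hat A,\hat B)$ is conjugate to $(B^\tp,A^\tp)$.
\end{proof}

It remains to compute the function field of $\mathcal W$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dual}, Theorem \ref{model} and Proposition \ref{matrices}, we may replace $\Rp$ by $\mathcal W$ and $\iota$ by $(A,B)\mapsto(B^\tp,A^\tp)$.

Scale a general pair so that $\tr A=\tr B$, and then conjugate it so that
$$
P:=A+B=\diag(p_1,p_2,p_3),\qquad N:=A-B=(n_{ik}),\qquad \tr N=0 .
$$
This normal form is unique up to conjugation by diagonal matrices, the permutation group $\mathfrak S_3$, and the sign change $\varepsilon:(P,N)\mapsto(-P,-N)$. The involution becomes $\iota(P,N)=(P,-N^\tp)$. We take invariants under these four groups in turn.

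\medskip\noindent
(1) \emph{Diagonal matrices.} Put
\begin{gather*}
m_1=n_{23}n_{32},\qquad m_2=n_{13}n_{31},\qquad m_3=n_{12}n_{21},\\
c=n_{12}n_{23}n_{31},\qquad c'=n_{21}n_{32}n_{13},
\end{gather*}
so that $cc'=m_1m_2m_3$. Normalizing $n_{12}=n_{23}=1$, we see that the field $K$ of invariants is generated by the $p_i$, the $n_{ii}$, the $m_i$ and $c$. Set
$$
v_i=\frac{m_i}{c+c'},\qquad z=\frac{c-c'}{c+c'} .
$$
Since $1-z^2=4v_1v_2v_3(c+c')$, we can recover $c+c'$, and then the $m_i$ and $c$, from the $v_i$ and $z$. Thus $K=\CC(p_i,n_{ii},v_i,z)$. The group $\mathfrak S_3$ permutes the indices and multiplies $z$ by the sign, while
\begin{align*}
\varepsilon&:(p_i,n_{ii},v_i,z)\mapsto(-p_i,-n_{ii},-v_i,z),\\
\iota&:(p_i,n_{ii},v_i,z)\mapsto(p_i,-n_{ii},-v_i,-z).
\end{align*}

\noindent
(2) \emph{Permutations.} The following nine functions are $\mathfrak S_3$-invariant:
\begin{align*}
f_k&=\textstyle\sum p_i^k\quad(k=1,2,3),&
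g_k&=\textstyle\sum p_i^k\,n_{ii}\quad(k=1,2),\\
h_k&=\textstyle\sum p_i^k\,v_i\quad(k=0,1,2),&
w&=z\,(p_1-p_2)(p_1-p_3)(p_2-p_3).
\end{align*}
Let $K_0$ be the field they generate. The extension $K_0(p_1,p_2,p_3)$ of $K_0$ is the splitting field of a cubic, so it has degree at most six. It contains $z$. It also contains the $v_i$ and the $n_{ii}$, as we see by inverting a Vandermonde matrix and using $\sum n_{ii}=0$. Hence it is $K$, and $K_0=K^{\mathfrak S_3}$.

\medskip\noindent
(3) \emph{The sign change.} The involution $\varepsilon$ fixes $f_2,g_1,h_1$ and changes the sign of the other six generators. So $\CC(\mathcal W)=K_0^{\varepsilon}$ is generated by
\begin{align*}
(a_1,a_2,a_3)&=(f_1^2,\ f_2,\ f_1f_3),\\
(b_1,\dots,b_6)&=(g_1,\ f_1g_2,\ f_1h_0,\ h_1,\ f_1h_2,\ f_1w).
\end{align*}
These nine functions are algebraically independent, since $\dim\mathcal W=9$.

\medskip\noindent
(4) \emph{The involution.} By the formula in (1), $\iota$ fixes the $a_k$ and changes the sign of the $b_k$. This is the first assertion of the theorem. It follows that
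$$
\CC(\Rs)=\CC(\Rp)^{\iota}=\CC(a_1,a_2,a_3,\,b_1^2,\,b_1b_2,\dots,b_1b_6),
$$
which is a purely transcendental extension of $\CC$.
\end{proof}

\end{document}
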